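\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TeV}{\,\text{TeV}}
\newcommand{\GeV}{\,\text{GeV}}

\begin{document}

\begin{center}
{\Large\bfseries Vector boson scattering distinguishes\\[2pt] the minimal composite Higgs cosets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Simulations of composite Higgs models with spin-1 resonances find an excess in $W_LZ_L$ scattering, no resonance in $W_L^+W_L^+$, and no difference between the three minimal cosets. We derive the tree-level longitudinal amplitudes for an arbitrary meson spectrum, assuming the Regge behaviour of a large-$N$ gauge theory, and show that the cosets do differ. In $\SU(5)/\SO(5)$ the integrated $W_LZ_L$ cross section is fixed by the Goldstone decay constant alone, and a doubly charged resonance in $W_L^+W_L^+$ is unavoidable. For a strongly coupled vector we bound its mass from above in closed form. The other two cosets have no such resonance, and they differ from each other in the size of the $W_LZ_L$ peak if the additional Goldstone bosons are light enough. The high-energy amplitudes are unchanged when further custodial singlets take part in electroweak symmetry breaking.

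\tableofcontents

\section{Introduction}
\label{sec:intro}

The Large Hadron Collider (LHC) has begun to probe vector boson scattering (VBS) in the TeV range. At these energies the longitudinal $W$ and $Z$ bosons behave like the Goldstone bosons of electroweak symmetry breaking \cite{ET}. A deviation from the Standard Model in their scattering would point directly to new dynamics in this sector, and one would like to know how much it could reveal about that dynamics.

We address this question for models in which the Higgs is a pseudo Nambu-Goldstone boson (pNGB) \cite{KG} of a confining gauge theory with new fermions, called hyperfermions \cite{Ferretti}. The minimal cosets $G/H$ are $\SU(5)/\SO(5)$, $\SU(4)/\Sp(4)$ and $\SU(4)^2/\SU(4)$, for real, pseudo-real and complex hyperfermions, respectively. We refer to the last two as the $\SU(4)$ cosets. The spin-1 resonances of these models were studied in refs.~\cite{BF16,Caliri24}.

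Recently, Caliri, Kunkel and Porod \cite{CKP} simulated VBS with these spin-1 states at two benchmark points, with the Higgs as the only source of electroweak symmetry breaking. They found enhanced tails in $W_LZ_Ljj$ production and only small effects in $W^+W^+jj$, where their model has no $s$-channel resonance. As the three cosets gave the same result, they concluded that VBS cannot identify the model. Earlier work on resonances in VBS includes refs.~\cite{Contino,BF17,Delgado}. Dispersive sum rules for signed combinations of cross sections were given in refs.~\cite{FRU,BMT}.

However, a confining theory also has mesons of even spin, and the bootstrap of pion scattering in large-$N$ QCD \cite{AR} has shown that a vector meson cannot occur without them \cite{FPRS,AHRV}. In that setting the vector coupling has been bounded numerically as a function of the gap to the next states \cite{AR,FPRS}. The masses of the states of spin three and higher have been bounded analytically in terms of those of spin one and two \cite{Berman}; see also ref.~\cite{recent}.

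In this paper we apply these methods to the three cosets and keep the whole meson spectrum. Under the hypotheses stated in section~\ref{sec:states} we obtain the following results.
\begin{enumerate}
\item[(i)] The integral $(f^2/\pi)\int ds\,\sigma_{\rm tot}(W_LZ_L)/s$, with $f$ the pNGB decay constant, equals one in $\SU(5)/\SO(5)$ for every spectrum. It is strictly smaller in the $\SU(4)$ cosets.
\item[(ii)] $W_L^+W_L^+$ scattering has a resonance if and only if the coset is $\SU(5)/\SO(5)$.
\item[(iii)] Above a critical vector coupling, the mass of this resonance obeys the explicit bound \eqref{eq:massbound}. We are not aware of an earlier closed-form bound of this kind.
\end{enumerate}
We also give the size of the vector peak in $W_LZ_L$ as a function of the model parameters. It separates the two $\SU(4)$ cosets. All results are analytic, and the numbers we quote are evaluations of the formulae.

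Section~\ref{sec:model} specifies the models and our hypotheses. We construct the amplitudes in section~\ref{sec:amp}, derive the results in section~\ref{sec:results} and conclude in section~\ref{sec:conc}. Three appendices contain the inequalities for Legendre polynomials, the decay widths and the extension to more general vacua.

\section{Model aspects}
\label{sec:model}

We work at energies well above the masses of the $W$, the $Z$ and the pNGBs. We neglect these masses and the Standard Model couplings, except where stated otherwise. The group $H$ is then exact, and longitudinal VBS is the scattering of three of the pNGBs, which form a custodial triplet.

\subsection{Relevant states and hypotheses}
\label{sec:states}

For $\pi_a\pi_b\to\pi_c\pi_d$ we set $s=(p_a+p_b)^2$, $t=(p_a-p_c)^2$ and $u=-s-t$. Within the triplet the amplitude is
\begin{equation}
T_{abcd}=\delta_{ab}\delta_{cd}\,A(s,t,u)+\delta_{ac}\delta_{bd}\,A(t,s,u)+\delta_{ad}\delta_{bc}\,A(u,t,s),
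\end{equation}
with $A$ symmetric in its last two arguments. The elastic amplitudes for $W_L^+Z_L$ and $W_L^+W_L^+$ are
\begin{equation}
T_{WZ}=A(t,s,u),\qquad T_{++}=A(t,s,u)+A(u,t,s).
\label{eq:channels}
\end{equation}
At low energies $A\to s/f^2$ in all three cosets. If only the Higgs breaks the electroweak symmetry, then $v=f\sin\theta$ and the $hVV$ coupling is rescaled by $\kappa_V=\cos\theta$ \cite{BF16}. In that case $1/f^2=(1-\kappa_V^2)/v^2$.

We assume the following about the four-pNGB amplitudes.
\begin{enumerate}
\item[(H1)] \emph{Tree level.} They are crossing symmetric and meromorphic. Their only singularities are simple poles from the exchange of massive resonances of positive norm, of which finitely many lie below any given mass.
\item[(H2)] \emph{No exotic states.} Each resonance lies in a representation of $H$ that occurs in a hyperfermion bilinear. Singlets are allowed.
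\item[(H3)] \emph{Regge behaviour.} There is a $t_0>0$ such that, at fixed real $t<t_0$, $T/s\to0$ uniformly on a sequence of circles $|s|\to\infty$.
\end{enumerate}
These are the standard properties of meson scattering at a large number of colours \cite{largeN,AR,AHRV}. In particular, (H3) expresses that the leading meson trajectory reaches spin one only at the mass of the vector. For a finite hypercolour group they are approximations. The model of ref.~\cite{CKP} satisfies (H1) and (H2), so (H3) is the additional input.

\subsection{Benchmark scenarios}
\label{sec:bm}

The model of refs.~\cite{Caliri24,CKP} contains a vector multiplet of mass $M_V$ with a coupling $g_{V\pi\pi}$ to two pNGBs. Comparing eqs.~(2.22) and (2.35) of ref.~\cite{Caliri24} with eq.~(12) of ref.~\cite{BF17} shows that the coupling used in the latter is $g_V^2=g_{V\pi\pi}^2/8$. The amplitude of ref.~\cite{BF17} then reads
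\begin{equation}
A=\frac{s}{f^2}-\frac{w_VM_V^2}{f^2}\left[\frac{s-u}{t-M_V^2}+\frac{s-t}{u-M_V^2}+\frac{3s}{M_V^2}\right],
\qquad
w_V=\frac{g_{V\pi\pi}^2f^2}{8M_V^2}.
\label{eq:HLS}
\end{equation}
The gauge coupling $\tilde g$ of the resonances and the axial-vector mass do not appear.

The benchmarks of ref.~\cite{CKP} have $g_{V\pi\pi}=\tilde g=4$ and $f=1\TeV$. The one with $M_V=2\TeV$ corresponds to $w_V=1/2$, and the one with $M_V=2.5\TeV$ to $w_V=0.32$. Direct searches leave room for masses down to about $1.5\TeV$ \cite{Caliri24}. We keep all parameters free and use these points as illustrations.

\section{Amplitudes and dispersion relations}
\label{sec:amp}

We first show that in each coset the $s$-channel poles of $T_{WZ}$ and $T_{++}$ are governed by a single function $F(s,t)=F(t,s)$. This function has no poles in $u$, and it satisfies
\begin{equation}
F(s,t)=s+t+\dots\ \text{ at low energies},\qquad
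F(s,t)\simeq\frac{w_i\,m_i^4\,P_{J_i}(1+2t/m_i^2)}{m_i^2-s}\ \text{ near } s=m_i^2 .
\label{eq:F}
\end{equation}
Here $m_i$ and $J_i$ are the mass and spin of a resonance, $P_J$ is a Legendre polynomial, and degenerate states are summed over. The weights $w_i$ are positive. The relation between $F$ and $A$ depends on the coset.

\subsection{The $\SU(4)$ cosets}

Here the hyperfermions are custodial doublets, so by (H2) no resonance has custodial isospin two. We can proceed as in two-flavour QCD \cite{AR,FPRS} and define $F(s,t)=f^2[A(s,t,u)+A(t,s,u)]$.

This is $f^2$ times the elastic $W_L^+W_L^-$ amplitude. Its $u$-channel is doubly charged and has no poles, and its $s$-channel weights are positive by (H1). Solving for $A$ gives
\begin{equation}
A(s,t,u)=\frac{F(s,t)+F(s,u)-F(t,u)}{2f^2}.
\label{eq:A4}
\end{equation}

\subsection{The coset $\SU(5)/\SO(5)$}

The pNGBs form a $\mathbf{14}$ of $\SO(5)$. We represent them by real symmetric traceless $5\times5$ matrices with $\Tr X_aX_b=\delta_{ab}$, and we write $\tau_{abcd}=\Tr(X_aX_bX_cX_d)$. This tensor is invariant under cyclic shifts and under reversal of its indices.

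The invariant four-index tensors are spanned by three single traces and three double traces, as in ref.~\cite{BL}. These six are linearly independent, because
\begin{equation}
\mathbf{14}\otimes\mathbf{14}=\mathbf1\oplus\mathbf{10}\oplus\mathbf{14}\oplus\mathbf{35}\oplus\mathbf{55}\oplus\mathbf{81}
\end{equation}
has six inequivalent components. Crossing symmetry therefore gives
\begin{align}
T_{abcd}={}&\frac4{f^2}\left[\tau_{abdc}F(s,t)+\tau_{abcd}F(s,u)+\tau_{acbd}F(t,u)\right]\nonumber\\
&+\delta_{ab}\delta_{cd}D(s,t,u)+\delta_{ac}\delta_{bd}D(t,s,u)+\delta_{ad}\delta_{bc}D(u,t,s),
\label{eq:T5}
\end{align}
with $F$ symmetric. Since $F$ is a linear combination of components of $T$, it inherits (H3) in every channel.

By (H2) the resonances lie in $\mathbf5\otimes\mathbf5=\mathbf1\oplus\mathbf{10}\oplus\mathbf{14}$. Bose symmetry requires odd spin for the $\mathbf{10}$ and even spin for the other two. An $s$-channel pole is a positive multiple of $P_J(1+2t/m^2)/(m^2-s)$ times one of the tensors
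\begin{align}
\mathbf1:\quad&\delta_{ab}\delta_{cd},\nonumber\\
\mathbf{10}:\quad&\Tr\big([X_a,X_b][X_d,X_c]\big)=2(\tau_{abdc}-\tau_{abcd}),\label{eq:proj}\\
\mathbf{14}:\quad&\Tr\big(\{X_a,X_b\}\{X_c,X_d\}\big)-\tfrac45\delta_{ab}\delta_{cd}
=2(\tau_{abdc}+\tau_{abcd})-\tfrac45\delta_{ab}\delta_{cd}.\nonumber
\end{align}
None of them contains $\tau_{acbd}$, $\delta_{ac}\delta_{bd}$ or $\delta_{ad}\delta_{bc}$. Hence $F(s,t)$ has no poles in $u$, and $D$ has poles only in its first argument. This is the familiar duality argument \cite{HR}.

The coefficient of $\tau_{abdc}$ is positive for the $\mathbf{10}$ and the $\mathbf{14}$, which gives $w_i>0$. Singlets enter only $D$. Thus \emph{every even-spin pole of $F$ belongs to a $\mathbf{14}$}, whatever the masses and couplings of the singlets may be.

The longitudinal vector bosons correspond to $X_k=(e_ke_5^T+e_5e_k^T)/\sqrt2$ with $k=1,2,3$, where the $e_k$ are Cartesian unit vectors. For these matrices
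\begin{equation}
X_aX_b=\tfrac12\big(e_ae_b^T+\delta_{ab}\,e_5e_5^T\big),\qquad
\tau_{abcd}=\tfrac14\big(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}\big),
\end{equation}
and eq.~\eqref{eq:T5} becomes
\begin{equation}
A(s,t,u)=\frac{F(s,t)+F(s,u)}{f^2}+D(s,t,u).
\label{eq:A5}
\end{equation}
The two-derivative amplitude is built from the curvature tensor $\Tr([X_a,X_b][X_c,X_d])$ and contains no double trace. The limit $A\to s/f^2$ then fixes $F=s+t+\dots$, which completes eq.~\eqref{eq:F}.

\subsection{The spin-1 truncation}

For the same $F$ and $D=0$, eqs.~\eqref{eq:A4} and \eqref{eq:A5} differ by
\begin{equation}
\frac{F(s,t)+F(s,u)+F(t,u)}{2f^2}.
\label{eq:diff}
\end{equation}
In this combination the poles of odd spin cancel and those of even spin add. The model \eqref{eq:HLS} corresponds to
\begin{equation}
F_V(s,t)=(1-3w_V)(s+t)+w_VM_V^2\left[\frac{M_V^2+2t}{M_V^2-s}+\frac{M_V^2+2s}{M_V^2-t}-2\right],
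\label{eq:FV}
\end{equation}
so $w_V$ is the weight of the vector in the sense of eq.~\eqref{eq:F}. For $F_V$ the difference \eqref{eq:diff} vanishes, in agreement with the coset independence found in ref.~\cite{CKP}.

At large $s$, however, $F_V/s\to1-3w_V+2w_VM_V^2/(M_V^2-t)$. No choice of parameters makes this vanish for all $t$, so (H3) requires further states.

\subsection{Dispersion relations}

By (H3), Cauchy's theorem at fixed $t$ needs one subtraction, which we make at $s=0$. The subtraction term $F(0,t)=F(t,0)$ follows from the same relation at zero momentum transfer. The result is
\begin{equation}
F(s,t)=\sum_iw_im_i^2\left[\frac{t}{m_i^2-t}+\frac{s\,P_{J_i}(1+2t/m_i^2)}{m_i^2-s}\right],
\qquad \sum_iw_i=1,
\label{eq:disp}
\end{equation}
where the second equation is the low-energy limit of the first at $t=0$. For $t\le0$ the sum converges absolutely, since $|P_J|\le1$ in all terms with $m_i^2\ge|t|$.

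At fixed $u=0$ there are poles at $s=\pm m_i^2$, each with $P_J(-1)=(-1)^J$, and we find
\begin{equation}
F(s,-s)=\sum_i(-1)^{J_i}w_i\,\frac{2m_i^2s^2}{m_i^4-s^2}.
\end{equation}
Equating the two representations at $s=-t=q^2$ and dividing by $q^2$ gives
\begin{equation}
\sum_iw_i\,n_{J_i}\!\left(\frac{q^2}{m_i^2}\right)=0,\qquad
n_J(x)=\begin{cases}\dfrac{1-P_J(1-2x)}{1-x},&J\text{ even},\\[10pt]
\dfrac2{1+x}-\dfrac{1+P_J(1-2x)}{1-x},&J\text{ odd},\end{cases}
\label{eq:null}
\end{equation}
for all $q^2\ge0$. This is a null constraint of the type used in ref.~\cite{AR}, kept at finite momentum transfer. The functions $n_J$ are regular at $x=1$. The first three are $n_0=0$, $n_1=-2x/(1+x)$ and $n_2=6x$.

\section{Results}
\label{sec:results}

We denote by $w_{\rm odd}$ and $w_{\rm even}=1-w_{\rm odd}$ the total weights of the states of odd and even spin.

\subsection{Sum rules and the same-sign channel}

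From eqs.~\eqref{eq:channels}, \eqref{eq:A4} and \eqref{eq:A5} we obtain
\begin{align}
\SU(4)\text{ cosets}:\quad
f^2T_{WZ}&=\tfrac12\left[F(s,t)-F(s,u)+F(t,u)\right],&
f^2T_{++}&=F(t,u),\label{eq:T4}\\
\SU(5)/\SO(5):\quad
f^2T_{WZ}&=F(s,t)+\dots,&
f^2T_{++}&=F(s,t)+F(s,u)+\dots,\label{eq:Treal}
\end{align}
where the omitted terms have no poles in $s$. States of odd spin appear in $T_{WZ}$ with weight $w_i$ in every coset. States of even spin appear in neither channel for the $\SU(4)$ cosets. For $\SU(5)/\SO(5)$ they appear with weight $w_i$ in $T_{WZ}$ and $2w_i$ in $T_{++}$.

States of even spin are always present. This is known for pion scattering \cite{FPRS,AHRV}, and eq.~\eqref{eq:null} gives a short proof. If $w_{\rm odd}=0$, then $w_{\rm even}=1$. Otherwise, suppose that there is no state of even spin $J\ge2$. Appendix~\ref{app:legendre} shows that $n_J(x)\le2/(1+x)-2\,\Theta(x-1)$ for odd $J$, with $\Theta$ the step function. Then
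\begin{equation}
0\le\sum_{J_i\text{ odd}}w_i\left[\frac{2m_i^2}{m_i^2+q^2}-2\,\Theta(q^2-m_i^2)\right]
\xrightarrow{\ q\to\infty\ }-2w_{\rm odd}
\end{equation}
by dominated convergence, which is a contradiction.

We now define, for $X=WZ$ and $X=++$,
\begin{equation}
I_X=\frac{f^2}{\pi}\int\frac{ds}{s}\,\sigma^X_{\rm tot}(s),\qquad
\sigma^X_{\rm tot}(s)=\frac{\mathrm{Im}\,T_X(s,t=0)}{s}.
\end{equation}
Each pole contributes its weight to $I_X$. We thus arrive at our first main result:
\begin{equation}
\boxed{\begin{array}{lll}
\SU(5)/\SO(5):& I_{WZ}=1,& I_{++}=2w_{\rm even}>0,\\[3pt]
\SU(4)\text{ cosets}:& w_V\le I_{WZ}=w_{\rm odd}<1,\quad& I_{++}=0.
\end{array}}
\label{eq:main}
\end{equation}
In $\SU(5)/\SO(5)$ with the Higgs as the only source of electroweak symmetry breaking, the total strength of the $W_LZ_L$ resonances is therefore fixed by the Higgs coupling,
\begin{equation}
1-\kappa_V^2=\frac{v^2}{\pi}\int\frac{ds}{s}\,\sigma_{\rm tot}(W_L^+Z_L).
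\label{eq:kappa}
\end{equation}
The vector of the two benchmarks supplies only $50\%$ and $32\%$ of this integral.

Equation~\eqref{eq:kappa} involves a single positive cross section, whereas the general sum rule of ref.~\cite{FRU} involves the isospin combination $(2\sigma_0+3\sigma_1-5\sigma_2)/6$. The two agree. For example, with $D=0$ an even-spin pole of eq.~\eqref{eq:A5} has weights $8w_i$ and $2w_i$ in isospin zero and two, and an odd-spin pole has weight $2w_i$ in isospin one. Both contribute $w_i$ to that combination.

The resonances in $W_L^+W_L^+$ are the doubly charged members of the even-spin $\mathbf{14}$'s. They are distinct from the doubly charged pNGB and axial vector, whose couplings to $W^+W^+$ are loop-suppressed or absent \cite{CKP}. Matching their poles to $32\pi(2J+1)\,m\,\Gamma_{WW}\,P_J/(m^2-s)$ gives
\begin{equation}
\Gamma(R^{++}\to W_L^+W_L^+)=\frac{w\,m^3}{16\pi(2J+1)f^2},
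\label{eq:Gpp}
\end{equation}
which carries no factor of $v/f$ and no loop factor.

In the $\SU(4)$ cosets, by contrast, the same-sign amplitude is bounded for every spectrum:
\begin{equation}
|T_{++}|\le\frac{s}{f^2}\qquad\text{at all angles, for } s\le2m_*^2,
\label{eq:ppbound}
\end{equation}
where $m_*$ is the lowest mass with $J\ge2$. To see this, take $|t|\le|u|$, so that $|t|\le m_*^2$. With $x=|t|/m_i^2$ and $y=|u|/m_i^2$, the coefficient of $w_i$ in eq.~\eqref{eq:disp} for $F(u,t)$ is
\begin{equation}
-m_i^2\left[\frac{x}{1+x}+\frac{y\,P_J(1-2x)}{1+y}\right].
\end{equation}
If $|P_J|\le1$, its modulus is at most $m_i^2(x+y)=s$. The only other case is $J=1$ with $x>1$, where it lies between $-xm_i^2$ and $2xm_i^2\le s$. Summing with $\sum_i w_i=1$ proves eq.~\eqref{eq:ppbound}. In this range the resonances can only reduce $|T_{++}|$ below the low-energy theorem.

\subsection{Mass of the doubly charged resonance}
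\label{sec:mass}

Let $m_2$ be the lowest mass, and $w_2$ the total weight, of the poles of $F$ with even spin $J\ge2$. In $\SU(5)/\SO(5)$ there is a $W_L^+W_L^+$ resonance at $m_2$. We make no assumption about the masses of the scalars or of the other states of odd spin.

Following the idea of smearing dispersion relations in the momentum transfer \cite{CMRS}, we set $q=Q\sin(\phi/2)$ in eq.~\eqref{eq:null} and average over $\phi$:
\begin{equation}
\sum_iw_i\,\bar n_{J_i}\!\left(\frac{Q^2}{m_i^2}\right)=0,\qquad
\bar n_J(\lambda)=\int_0^\pi\frac{d\phi}{\pi}\,n_J\!\left(\lambda\sin^2\frac\phi2\right).
\label{eq:smeared}
\end{equation}
The sum and the average commute, because $|n_J(x)|\le4$ for $0\le x\le1/2$ and only finitely many states have $m_i^2<2Q^2$. This particular average turns $P_J$ into a perfect square. We use that in appendix~\ref{app:legendre} to prove
\begin{align}
\bar n_1(\lambda)&=-2+\frac{2}{\sqrt{1+\lambda}},\label{eq:n1}\\
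\bar n_J(\lambda)&\le1&&\text{for odd $J$ and all }\lambda>0,\label{eq:nodd}\\
\bar n_J(\lambda)&\le1+\frac32\left(\frac1{\sqrt{1-\lambda}}-1\right)&&\text{for even $J$ and }0<\lambda<1.\label{eq:neven}
\end{align}
We insert eq.~\eqref{eq:n1} for the vector at $M_V$. For all other states, whose weights add up to $1-w_V$, we use the two inequalities and $\bar n_0=0$. For every $Q<m_2$ this gives
\begin{equation}
\frac32\,w_2\left(\frac1{\sqrt{1-Q^2/m_2^2}}-1\right)\ \ge\ 3w_V-1-\frac{2w_V}{\sqrt{1+Q^2/M_V^2}}.
\label{eq:master}
\end{equation}

For $w_V>1/3$ we choose $Q$ such that the right-hand side equals $(3w_V-1)/4$, namely
\begin{equation}
\frac{Q^2}{M_V^2}=\frac{(3-w_V)(17w_V-3)}{9(3w_V-1)^2}.
\end{equation}
If $Q<m_2$, eq.~\eqref{eq:master} and $w_2\le1-w_V$ imply
\begin{equation}
\frac{Q^2}{m_2^2}\ \ge\ 1-\frac{36(1-w_V)^2}{(5-3w_V)^2}=\frac{(3w_V-1)(11-9w_V)}{(5-3w_V)^2}.
\end{equation}
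If $Q\ge m_2$, the same inequality holds trivially. We obtain our second main result:
\begin{equation}
\boxed{\ \frac{m_2^2}{M_V^2}\ \le\ \frac{(3-w_V)(17w_V-3)(5-3w_V)^2}{9\,(3w_V-1)^3\,(11-9w_V)}\qquad\text{for } w_V>\frac13.\ }
\label{eq:massbound}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
$M_V$ [TeV] & 1.7 & 1.8 & 1.9 & 2.0\\
\midrule
$w_V$ & 0.692 & 0.617 & 0.554 & 0.500\\
upper bound on $m_2$ [TeV] & 3.1 & 4.4 & 6.4 & 9.6\\
\bottomrule
\end{tabular}
\caption{The bound \eqref{eq:massbound} for $g_{V\pi\pi}=4$ and $f=1\TeV$, rounded upwards.}
\label{tab:mass}
\end{table}

Table~\ref{tab:mass} shows that the bound is most restrictive for vectors below $2\TeV$. Equation~\eqref{eq:master} also bounds the strength of the same-sign resonances. For example, if $M_V=1.7\TeV$ and $m_2\ge2.5\TeV$, the choice $Q=2\TeV$ gives $I_{++}\ge2w_2>0.35$.

The critical value $1/3$ is the one found in ref.~\cite{FPRS} when all higher spins are infinitely heavy. For $w_V\le1/3$ we obtain no mass bound. In that range $F_V$ is a limit of Regge-bounded amplitudes if one admits infinitely many spins at one mass \cite{AR,FPRS}.

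The vector coupling is also bounded from above. Suppose that $F$ has no pole of spin one or two below $M_V$. With $j=J(J+1)$, we have
\begin{equation}
n_J(x)=c_Jx-\tfrac14\,j(j-6)\,x^2+\dots,\qquad
c_J=\begin{cases}j,&J\text{ even},\\ j-4,&J\text{ odd}.\end{cases}
\end{equation}
We may expand eq.~\eqref{eq:null} term by term, since $|P_J(1-2x)|\le P_J(1+2|x|)$ for complex $x$ and eq.~\eqref{eq:disp} converges for small $t>0$. The first two orders are the lowest null constraints of ref.~\cite{AR}. With $\mu_i=M_V^2/m_i^2$ they imply
\begin{equation}
\sum_iw_i\,\Phi_{J_i}(\mu_i)=1,\qquad
\Phi_J(\mu)=1-\frac{c_J}{6}\,\mu+\frac{5}{504}\,j(j-6)\,\mu^2 .
\end{equation}
Here $\Phi_0=1$, while $\Phi_1=1+\mu/3-5\mu^2/63$ and $\Phi_2=1-\mu$ are non-negative for $\mu\le1$. For $J\ge3$, $\Phi_J$ is non-negative for all $\mu$ provided that $7c_J^2\le10j(j-6)$. This reads $448\le720$ for $J=3$, and it follows from $0<c_J\le j$ for $j\ge20$. Keeping only the vector, for which $\Phi_1(1)=79/63$, we find
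\begin{equation}
w_V\le\frac{63}{79},\qquad\text{that is,}\qquad M_V\ge\sqrt{\frac{79}{504}}\;|g_{V\pi\pi}|\,f .
\label{eq:wmax}
\end{equation}
This is slightly weaker than the numerical bound of about $0.78$ for large-$N$ QCD \cite{AR,FPRS}, which section~\ref{sec:amp} carries over to all three cosets. For $g_{V\pi\pi}=4$ and $f=1\TeV$, eq.~\eqref{eq:wmax} requires $M_V\ge1.58\TeV$, independently of collider data.

\subsection{The vector peak in $W_LZ_L$}
\label{sec:peak}

It remains to separate the two $\SU(4)$ cosets. The residue of the vector pole is the same in both, but the elastic cross section at the pole also depends on the total width. Additional pNGBs are known to deplete elastic VBS \cite{CG}, and the relevant partial widths were evaluated numerically in ref.~\cite{Caliri24}.

We give the additional pNGBs a common mass $m_\pi$ and set $\beta=(1-4m_\pi^2/M_V^2)^{1/2}$, or $\beta=0$ below threshold. As shown in appendix~\ref{app:widths}, the width into bosons is
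\begin{equation}
\Gamma=\mathcal N\,\Gamma_0,\qquad \Gamma_0=\frac{g_{V\pi\pi}^2M_V}{384\pi},
\label{eq:width}
\end{equation}
with the factor $\mathcal N$ listed in table~\ref{tab:peak}. In the narrow-width approximation the area under the elastic peak is
\begin{equation}
\int d\sqrt s\;\sigma(W_LZ_L\to W_LZ_L)=\frac{\pi g_{V\pi\pi}^2}{16M_V}\,Y,\qquad
Y=\frac1{\mathcal N}\left[1-\frac{2\cos^2\theta}{(1+\cos^2\theta)^2}\,\frac{\Delta^2}{\Delta^2+\Gamma^2}\right].
\label{eq:yield}
\end{equation}
Here $\Delta=M_V\,g^2(1+\cos^2\theta)/(4\tilde g^2)$ is the splitting of the two charged vectors caused by their mixing with the $W$. We keep this one electroweak effect because it competes with the width. At the first benchmark, both $\Delta$ and $\Gamma_0$ are about $26\GeV$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
coset & $\mathcal N$ & $Y$ ($m_\pi=0$) & $Y$ ($m_\pi=700\GeV$) & $W_L^+W_L^+$ resonance\\
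\midrule
$\SU(4)/\Sp(4)$ & $1$ & 0.75 & 0.75 & no\\
$\SU(4)^2/\SU(4)$ & $1+3\beta^3$ & 0.24 & 0.43 & no\\
$\SU(5)/\SO(5)$ & $1+6\beta^3$ & 0.14 & 0.30 & yes\\
\bottomrule
\end{tabular}
\caption{Signatures of the three cosets. The peak area $Y$ is evaluated at the benchmark with $M_V=2\TeV$, without fermionic decays.}
\label{tab:peak}
\end{table}

At equal $M_V$ the parton luminosities cancel in the ratio of two narrow peaks. The ratios of $Y$ in table~\ref{tab:peak} are therefore ratios of resonant $W_LZ_L$ fusion rates, and they reach a factor of five.

Decays into fermions, in particular $t\bar b$, add to $\Gamma$ and reduce the contrast. Once they are accounted for, the mass, width and area of the peak constrain $\mathcal N$. This separates the $\SU(4)$ cosets provided that $m_\pi<M_V/2$.

\subsection{An explicit example}

The same-sign signal can lie much lower than the general bounds require. The Lovelace-Shapiro amplitude \cite{LS},
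\begin{equation}
F(s,t)=-\frac{2M_V^2}{\pi}\,
\frac{\Gamma\!\left(\frac12-\frac{s}{2M_V^2}\right)\Gamma\!\left(\frac12-\frac{t}{2M_V^2}\right)}{\Gamma\!\left(-\frac{s+t}{2M_V^2}\right)},
\end{equation}
is a standard solution of the conditions on $F$ \cite{AR,FPRS}. We use it with $D=0$. Near $s=M_V^2$ it equals $(M_V^4/\pi)(P_0+P_1)/(M_V^2-s)$. Its vector weight $w_V=1/\pi$ matches that of the benchmark with $M_V=2.5\TeV$ to better than one per cent.

In $\SU(5)/\SO(5)$ this completion of the benchmark contains a doubly charged scalar of weight $1/\pi$, also at $2.5\TeV$. By eq.~\eqref{eq:Gpp} its width into $W^+W^+$ is $99\GeV$. In the limit of exact $H$ symmetry the corresponding branching ratio is $5/27$, compared with $1/7$ for the vector into $WZ$ (appendix~\ref{app:widths}).

The area of a narrow elastic peak is $\pi m/(2f^2)$ times the weight of the pole in that channel, times the branching ratio. Hence
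\begin{equation}
\frac{\text{area of the scalar peak in }W_L^+W_L^+}{\text{area of the vector peak in }W_L^+Z_L}
=\frac{2\cdot 5/27}{1/7}=\frac{70}{27}.
\end{equation}
The same-sign peak is the larger of the two. With the same $F$, the $\SU(4)$ cosets have no same-sign peak at all.

\section{Conclusion}
\label{sec:conc}

We have extended the study of longitudinal VBS in the minimal composite Higgs cosets from spin-1 benchmarks to arbitrary meson spectra. The coset independence found in ref.~\cite{CKP} is a property of the spin-1 truncation with a common width. Regge behaviour requires mesons of even spin. In $\SU(5)/\SO(5)$ these resonate in $W_L^+W_L^+$ and complete the sum rule \eqref{eq:kappa} for $W_LZ_L$. In the $\SU(4)$ cosets they resonate in neither channel. Together with the size of the vector peak, this distinguishes all three cosets. The amplitudes and bounds also hold for the more general custodial vacua of appendix~\ref{app:vacua}.

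The results rest on (H1)--(H3) and on the high-energy limit. Table~\ref{tab:mass} should be read with the narrow-width hypothesis in mind. By eq.~\eqref{eq:Gpp} and the branching ratio $5/27$, a spin-2 $\mathbf{14}$ has $\Gamma/m\simeq0.02\,w\,m^2/f^2$ into pNGB pairs. This is below $0.2$ for the first two entries, but it can be of order one at the upper limit of the last. We do not claim that eq.~\eqref{eq:massbound} is optimal, and it does not bound the coupling of the lightest doubly charged state individually.

We have not estimated experimental significances, which require a simulation with transverse polarisations, backgrounds and detector effects. Equations~\eqref{eq:A4} and \eqref{eq:A5} provide the longitudinal amplitudes for such a study.

\appendix

\section{Inequalities for Legendre polynomials}
\label{app:legendre}

We write $z=1-2x$ and $j=J(J+1)$. The symbol $\langle\cdot\rangle_\lambda$ denotes the average over $x=\lambda\sin^2(\phi/2)$ in eq.~\eqref{eq:smeared}. It has the density $\rho_\lambda(x)=1/\big(\pi\sqrt{x(\lambda-x)}\big)$ on $0<x<\lambda$. We use
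\begin{equation}
\left\langle\frac1{1\pm x}\right\rangle_\lambda=\frac1{\sqrt{1\pm\lambda}},\qquad
\big\langle P_J(1-2x)\big\rangle_\lambda=P_J\big(\sqrt{1-\lambda}\big)^2\ge0\quad(\lambda\le1),
\label{eq:averages}
\end{equation}
where the lower sign requires $\lambda<1$. The second identity is the addition theorem averaged over the azimuth, because $z=\cos^2\vartheta+\sin^2\vartheta\cos\phi$ for $\sin^2\vartheta=\lambda$. The first identity gives eq.~\eqref{eq:n1}.

\paragraph{Odd spin.}
Here $n_J=2/(1+x)-h_J(x)$, with
\begin{equation}
h_J(x)=\frac{1+P_J(z)}{1-x}=2\,\frac{P_J(z)-P_J(-1)}{z+1}.
\end{equation}
Thus $h_J$ is twice the mean of $P_J'$ between $-1$ and $z$. On $[-1,1]$ one has $|P_J|\le1$ and $|P_J'|\le P_J'(1)=j/2$. For $z\le-1$ one has $P_J'(z)=P_J'(|z|)\ge j/2$. Therefore
\begin{equation}
0\le h_J(x)\le j\quad(0\le x\le1),\qquad h_J(x)\ge j\ge2\quad(x\ge1).
\label{eq:h}
\end{equation}
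This proves $n_J\le2/(1+x)-2\,\Theta(x-1)$.

For $\lambda\le1$ we have $h_J\ge1+P_J$ on the support of $\rho_\lambda$, so $\langle h_J\rangle_\lambda\ge1$ by eq.~\eqref{eq:averages}. For $\lambda>1$ we use that both densities are normalised and write
\begin{equation}
\langle h_J\rangle_\lambda-\langle h_J\rangle_1
=\int_0^1dx\,(\rho_1-\rho_\lambda)(j-h_J)+\int_1^\lambda dx\,\rho_\lambda\,(h_J-j).
\end{equation}
Both integrands are non-negative, by eq.~\eqref{eq:h} and because $\rho_\lambda\le\rho_1$ on $(0,1)$. Hence $\langle h_J\rangle_\lambda\ge1$ for all $\lambda$. It follows that $\bar n_J\le2/\sqrt{1+\lambda}-1\le1$, which is eq.~\eqref{eq:nodd}.

\paragraph{Even spin.}
For $0\le z\le1$ there are three unit vectors $\hat r_k$ whose mutual scalar products all equal $z$. The addition theorem gives $0\le\sum_{k,l}P_J(\hat r_k\cdot\hat r_l)=3+6P_J(z)$. Since $P_J$ is even, $P_J\ge-1/2$ on all of $[-1,1]$. For $0\le x<1$ we then have
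\begin{equation}
n_J(x)=(1-P_J)+(1-P_J)\,\frac{x}{1-x}\le1-P_J+\frac32\left(\frac1{1-x}-1\right).
\end{equation}
Averaging with eq.~\eqref{eq:averages} gives eq.~\eqref{eq:neven}.

\section{Widths and line shape}
\label{app:widths}

\paragraph{Vector states.}
Matching the vector pole of $T_{WZ}$ to $48\pi M_V\Gamma_0P_1/(M_V^2-s)$ gives $\Gamma_0=w_VM_V^3/(48\pi f^2)$, which is the value in eq.~\eqref{eq:width}. The state that couples to $W_LZ_L$ is $v_1$, associated with the custodial generators $T_L+T_R$. Its partner $v_2$ is associated with $T_L-T_R$.

A vector couples to pNGB pairs through its generator. Its width into a degenerate set of pNGBs is therefore proportional to $\beta^3$ times the trace of the squared generator on that set. The trace $\Tr(T_L^3\pm T_R^3)^2$ equals $2$ on a $(\mathbf2,\mathbf2)$, $4$ on $(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf3)$ and $12$ on a $(\mathbf3,\mathbf3)$. The mixed trace $\Tr[(T_L^3)^2-(T_R^3)^2]$ vanishes on each.

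Apart from the Higgs bidoublet and a singlet, $\SU(4)/\Sp(4)$ has no further pNGBs, $\SU(4)^2/\SU(4)$ has $(\mathbf2,\mathbf2)\oplus(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf3)$, and $\SU(5)/\SO(5)$ has a $(\mathbf3,\mathbf3)$ \cite{Caliri24}. The width matrix of $v_1$ and $v_2$ is thus $\mathcal N\Gamma_0$ times the identity, with $\mathcal N$ as in table~\ref{tab:peak}.

In the charged mass matrix of refs.~\cite{BF16,Caliri24}, only the combination $v_1+\cos\theta\,v_2$ mixes with the $W$. To leading order in $g^2/\tilde g^2$ its mass is $M_1=M_V+\Delta$, while the orthogonal state stays at $M_2=M_V$. With $p=1/(1+\cos^2\theta)$, the resonant cross section is
\begin{equation}
\sigma=\frac{12\pi\Gamma_0^2}{M_V^2}\left|\frac{p}{M_1-\sqrt s-i\Gamma_1/2}+\frac{1-p}{M_2-\sqrt s-i\Gamma_2/2}\right|^2 ,
\end{equation}
where $\Gamma_{1,2}$ are the total widths. Setting $\bar\Gamma=(\Gamma_1+\Gamma_2)/2$, we find
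\begin{equation}
\int d\sqrt s\;\sigma=\frac{24\pi^2\Gamma_0^2}{M_V^2}\left[\frac{p^2}{\Gamma_1}+\frac{(1-p)^2}{\Gamma_2}+\frac{2p(1-p)\,\bar\Gamma}{\bar\Gamma^2+\Delta^2}\right].
\end{equation}
For $\Gamma_1=\Gamma_2=\mathcal N\Gamma_0$ this is eq.~\eqref{eq:yield}.

\paragraph{Even-spin states in $\SU(5)/\SO(5)$.}
A state $R$ in the $\mathbf{14}$, with $\Tr RR^\dagger=1$, couples to two pNGBs through $\Tr(R^\dagger\{X_a,X_b\})$. The completeness relation for the $X_a$ gives $\sum_aX_a^2=\frac{14}5\mathbf 1$ and $\sum_aX_aRX_a=\frac3{10}R$. Therefore
\begin{equation}
\sum_{a,b}\big|\Tr(R^\dagger\{X_a,X_b\})\big|^2=2\cdot\frac{14}5+2\cdot\frac3{10}-\frac45=\frac{27}5 .
\end{equation}
The $W_L^+$ corresponds to $X_+=(X_1+iX_2)/\sqrt2$. With $e_+=(e_1+ie_2)/\sqrt2$ one has $\{X_+,X_+\}=e_+e_+^T$, which is the normalised state $R^{++}$. The $W_L^+W_L^+$ channel thus contributes $1$ to the sum. Its share of the two-pNGB width is $5/27$, which is the branching ratio when no other channel is open.

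\section{More general vacua}
\label{app:vacua}

Ref.~\cite{CKP} left open the case in which several pNGBs break the electroweak symmetry. Suppose that any of the custodial singlets acquire vacuum expectation values. The rotation to the new vacuum commutes with the custodial group, and the eaten states still form a triplet. We show that this triplet is related by $H$ to the one used above.

\begin{itemize}
\item In $\SU(4)/\Sp(4)$ the pNGBs contain only one triplet.
\item In $\SU(5)/\SO(5)$ every triplet has the form $(e_k\hat n^T+\hat n\,e_k^T)/\sqrt2$, with $\hat n$ a unit vector in the plane of $e_4$ and $e_5$. A rotation in this plane belongs to $H$ and takes $\hat n$ to $e_5$.
\item In $\SU(4)^2/\SU(4)$ we write the $\mathbf4$ as a custodial doublet times $\mathbb C^2$. The $\SU(2)_L$ generators are $\frac12\sigma_k\otimes\Pi$, with $\Pi$ a projector of rank one, and the vacuum is $\mathbf 1\otimes U$ with $U\in\SU(2)$. The eaten directions are $\sigma_k\otimes(\Pi-U\Pi U^\dagger)$. The second factor is Hermitian and traceless. Up to normalisation, all such non-zero matrices are conjugate under $\mathbf 1\otimes\SU(2)\subset H$.
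\end{itemize}

By $H$ invariance, the amplitudes \eqref{eq:A4} and \eqref{eq:A5} are the same in all these vacua. So are eqs.~\eqref{eq:main}, \eqref{eq:ppbound}, \eqref{eq:massbound} and \eqref{eq:wmax}. The additional expectation values change the relation between $f$ and $\kappa_V$, and they can produce pNGB poles at low energies. They do not change the part of the amplitude that survives at $s\gg m_\pi^2$ when the pNGB potential is neglected.

\end{document}
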